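\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\bF}{\mathbb F}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\HHH}{\mathsf{H}}
\DeclareMathOperator{\im}{im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Bounded complexes of permutation modules: a short proof]
{A short proof of the Benson--Carlson theorem on bounded complexes
of permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an elementary abelian $p$-group. Benson and Carlson proved
that, over a field of characteristic $p$, a bounded exact complex of
permutation modules for $G$ is contractible if none of its stabilisers
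has index $p$ in another. We prove this by a short induction along the
complex, using only long exact sequences in cohomology and division by
a polynomial variable. The same induction determines the complexity of
any module that has a finite resolution with such stabilisers.
\end{abstract}

\maketitle

\section{Introduction}

Complexes of permutation modules link the modular representation theory
of a finite group to topology. The cellular chains of a space with a
group action form such a complex \cite{Bredon}, and complexes of direct
summands of permutation modules underlie Rickard's splendid
equivalences \cite{Rickard}. In both settings the difference between an
exact complex and a contractible one is important. It is already
visible for a group $G$ of order $p$ over a field $k$ of characteristic
$p$, where the exact sequence $0\to k\to kG\to kG\to k\to 0$ does not
split.

In this example one stabiliser has index $p$ in another. Benson and
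Carlson \cite[Theorem~3.1]{BC} showed that, for an elementary abelian
$p$-group, such a pair of stabilisers occurs in every bounded exact
complex of permutation modules that is not contractible. The purpose of
this note is to give a simpler proof of their result, which is
Theorem~\ref{thm:main} below.

The proof in \cite{BC} follows a hypercohomology spectral sequence from
page to page. It carries a six-part induction hypothesis, concerning a
subcomplex of each page, the corresponding quotient, and a regular
sequence that is found by prime avoidance and squared at each step. We
induct instead on the position in the complex. The hypothesis is a
single vanishing statement for homomorphisms out of the cohomology of a
module of cocycles. No spectral sequence is formed, so there are no
successive subquotients to control. Moreover, stabilisers need only be
compared two at a time, so that two polynomial generators of a
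cohomology ring take the place of prime avoidance and of the depth
argument with $\Ext$. The induction does not use exactness at the right
hand end of the complex. As an application, we read off the complexity
of a module from a finite resolution whose stabilisers satisfy the
hypothesis of the theorem.

Two ideas are taken from \cite{BC}: to separate the largest stabilisers
from the others, and to exploit the absence of homomorphisms that lower
cohomological degree. Lemma~\ref{lem:extend}(2) is an elementary
counterpart of \cite[Theorem~2.2(3)]{BC}, and an instance of the
familiar principle of extension across codimension two. For results in
the opposite direction, see Balmer and Benson \cite{BB}, who show that
every finitely generated module for an elementary abelian $p$-group has
a finite permutation resolution when the stabilisers are unrestricted,
and Balmer and Gallauer \cite{BG}, who treat arbitrary finite groups
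using $p$-permutation modules.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is an elementary abelian $p$-group and $k$ is a field
of characteristic $p$. We write $R=\HHH^*(G,k)$, and we abbreviate
$\HHH^*(G,M)=\Ext^*_{kG}(k,M)$ to $\HHH(M)$. Yoneda composition makes
$\HHH(M)$ a graded right $R$-module, zero in negative degrees, and all
the arrows in a long exact cohomology sequence are $R$-linear. A
\emph{map} of graded $R$-modules always means a homogeneous $R$-linear
map. It has degree $d$ if it raises degrees by $d$.

We use the standard description of $R$. For $\chi$ in
$\Hom(G,\bF_p)=\HHH^1(G,\bF_p)$, let $x_\chi\in R$ be the class $\chi$
if $p=2$, and its Bockstein if $p$ is odd. These elements are central,
and their formation commutes with restriction to subgroups. If
$\chi_1,\dots,\chi_r$ is any basis of $\Hom(G,\bF_p)$, then $R$ is a
polynomial ring
\[
R=A[x_{\chi_1},\dots,x_{\chi_r}],
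\]
where $A=k$ if $p=2$, and $A$ is the exterior algebra over $k$ on the
$\chi_j$ if $p$ is odd.

Let $kG/E$ be the transitive permutation module with stabiliser $E$.
Shapiro's lemma identifies $\HHH(kG/E)$ with $\HHH^*(E,k)$, on which
$R$ acts through restriction. Restriction is surjective because $E$ is
a direct factor of $G$. Thus \emph{the cohomology of a permutation
module is generated over $R$ in degree zero}.

\begin{lemma}\label{lem:zero}
If $|E|\le|F|$, then a $kG$-homomorphism $\varphi\colon kG/E\to kG/F$
that is not an isomorphism induces zero in cohomology.
\end{lemma}

\begin{proof}
Comparing dimensions, we see that $\ker\varphi\ne0$. As $G$ is a
$p$-group, this kernel contains a nonzero fixed vector. That vector
spans $\HHH^0(G,kG/E)$, and so generates $\HHH(kG/E)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $F$ be a subgroup of $G$, and let $U$ be a finite direct sum of
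modules $kG/E$ with $|F:E\cap F|\ge p^2$.
\begin{enumerate}
\item Some product $u$ of elements $x_\chi$ annihilates $\HHH(U)$ and
acts injectively on $\HHH(kG/F)$.
\item If $\alpha\colon N\to\HHH(U)$ is a map of graded $R$-modules,
then every map $g\colon\ker\alpha\to\HHH(kG/F)$ extends to a map
$N\to\HHH(kG/F)$ of the same degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $U=kG/E$. The image of $F$ in $G/E$ has rank at
least two, so there are $\chi,\psi\in\Hom(G,\bF_p)$ that vanish on $E$
and are linearly independent on $F$. Then $x=x_\chi$ and $y=x_\psi$
annihilate $\HHH(U)$, and they act on $\HHH(kG/F)=\HHH^*(F,k)$ as two
of its polynomial variables. For (1), take $u=x$. For (2), let
$m\in N$. Both $mx$ and $my$ lie in $\ker\alpha$, and
\[
g(mx)\,y=g(my)\,x.
\]
Hence the polynomial $g(mx)$ is divisible by $x$. Since $x$ is central
and acts injectively, $m\mapsto g(mx)/x$ is well defined and
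$R$-linear. It is the required extension.

In general we induct on the number of summands, taking $u=1$ if $U=0$.
Suppose that the lemma holds for $U'$ and $U''$, and let
$U=U'\oplus U''$. For (1), multiply the two elements. For (2), write
$\alpha=(\alpha',\alpha'')$. As $\ker\alpha$ is the kernel of
$\alpha''$ on $\ker\alpha'$, we can extend $g$ first to $\ker\alpha'$
and then to $N$.
\end{proof}

\section{The main theorem}\label{sec:main}

We can now state and prove the theorem of Benson and Carlson.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic $p$, and let $\cH$ be a set of
subgroups of an elementary abelian $p$-group $G$, none of which is a
subgroup of index $p$ in another. Then every exact complex
\[
0\longrightarrow C^0\xrightarrow{\ \partial\ }C^1
\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }C^\ell
\longrightarrow0
\]
of finite direct sums of modules $kG/E$ with $E\in\cH$ is contractible.
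\end{theorem}

We first recall the usual cancellation procedure. Fix a decomposition
of each $C^i$ into modules $kG/E$, and call $C^*$ \emph{minimal} if no
matrix entry of $\partial$ is an isomorphism. Suppose that an entry
$\varphi=\pi\partial\iota$ is an isomorphism, where
$\iota\colon X\to C^i$ is the inclusion of a summand and
$\pi\colon C^{i+1}\to Y$ is the projection onto a summand. The chain
map $(\iota,\partial\iota)$ from the contractible complex
$X\xrightarrow{1}X$ to $C^*$ then has the retraction
$(\varphi^{-1}\pi\partial,\varphi^{-1}\pi)$. Up to isomorphism, the
terms of the complement are those of $C^*$ with $X$ and $Y$ deleted.
Repeating this, we write $C^*$ as the direct sum of a contractible
complex and a minimal one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to derive a contradiction from the assumption that $C^*$
is minimal and nonzero. Among the stabilisers that occur in $C^*$, call
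those of the greatest order \emph{large}. Let $U^i$ be the sum of the
summands of $C^i$ whose stabilisers are not large. If $F$ is large and
$kG/E$ is a summand of $U^i$, then $|F:E\cap F|\ge|F|/|E|\ge p$.
Equality throughout would make $E$ a subgroup of index $p$ in $F$. So
$|F:E\cap F|\ge p^2$, and Lemma~\ref{lem:extend} applies to $F$ and
$U^i$.

Let $Z^i$ be the kernel of $\partial$ on $C^i$, so that
$Z^0=Z^{\ell+1}=0$. The short exact sequences
$0\to Z^i\to C^i\to Z^{i+1}\to0$ give exact sequences
\begin{equation}\label{eq:les}
\HHH(Z^i)\xrightarrow{\ \alpha_i\ }\HHH(C^i)
\xrightarrow{\ \beta_i\ }\HHH(Z^{i+1})
\xrightarrow{\ \delta_i\ }\HHH(Z^i)
\xrightarrow{\ \alpha_i\ }\HHH(C^i),
\end{equation}
in which $\alpha_i$ and $\beta_i$ have degree zero, $\delta_i$ has
degree one, and $\alpha_i\beta_{i-1}=\partial_*$. We prove the
following by induction on $i$.

\medskip\noindent
{\bf Claim.} \emph{If $F$ is large and
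$f\colon\HHH(Z^i)\to\HHH(kG/F)$ is a map of degree at most zero with
$f\beta_{i-1}=0$, then $f=0$.}
\medskip

This is trivial for $i=0$. Assume it for some $i\le\ell$. If
$\pi\colon C^i\to kG/F$ is the projection onto a summand with $F$
large, then $\pi_*\alpha_i\beta_{i-1}=(\pi\partial)_*=0$, by minimality
and Lemma~\ref{lem:zero}. The Claim for $i$ gives $\pi_*\alpha_i=0$.
Thus
\begin{equation}\label{eq:small}
\im\alpha_i\subseteq\HHH(U^i).
\end{equation}
Now let $F$ be large, and let $f\colon\HHH(Z^{i+1})\to\HHH(kG/F)$ be a
map of degree at most zero with $f\beta_i=0$. By \eqref{eq:les} we have
$f=g\delta_i$, where $g$ is a map of \emph{negative} degree defined on
$\im\delta_i=\ker\alpha_i$. By \eqref{eq:small} and
Lemma~\ref{lem:extend}(2), it extends to a map
$\tilde g\colon\HHH(Z^i)\to\HHH(kG/F)$ of negative degree. Since
$\HHH(C^{i-1})$ is generated in degree zero, $\tilde g\beta_{i-1}=0$.
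The Claim for $i$ gives $\tilde g=0$, and so $f=0$. This completes the
induction, and establishes \eqref{eq:small} for $0\le i\le\ell$.

Finally, fix a large $F$, and choose $u$ as in
Lemma~\ref{lem:extend}(1) for $U=\bigoplus_iU^i$. By \eqref{eq:small},
\begin{equation}\label{eq:u}
\HHH(Z^i)\,u\subseteq\ker\alpha_i=\delta_i\bigl(\HHH(Z^{i+1})\bigr).
\end{equation}
So if $u^n$ annihilates $\HHH(Z^{i+1})$, then $u^{n+1}$ annihilates
$\HHH(Z^i)$. As $Z^{\ell+1}=0$, it follows that $u$ acts nilpotently on
every $\HHH(Z^i)$, and hence by \eqref{eq:les} on every $\HHH(C^i)$.
But some $\HHH(C^i)$ has the nonzero summand $\HHH(kG/F)$, on which $u$
acts injectively. This is the desired contradiction.
\end{proof}

\section{An application}\label{sec:app}

The vanishing of $Z^{\ell+1}$ was used only after \eqref{eq:u}, so the
argument also gives information about resolutions. Let
$S=k[x_{\chi_1},\dots,x_{\chi_r}]\subseteq R$. For a finitely generated
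$kG$-module $M$, the $S$-module $\HHH(M)$ is finitely generated, and
since $G$ is a $p$-group its Krull dimension is the complexity of $M$.

\begin{theorem}\label{thm:cx}
With $G$ and $\cH$ as in Theorem~\ref{thm:main}, let
\[
0\longrightarrow C^0\longrightarrow\cdots\longrightarrow C^\ell
\longrightarrow M\longrightarrow0
\]
be a resolution of $M$ by a nonzero minimal complex $C^*$ of finite
direct sums of modules $kG/E$ with $E\in\cH$. Then the complexity of
$M$ is the greatest rank $s$ of a stabiliser occurring in $C^*$.
\end{theorem}

\begin{proof}
Let $Z^i$ be the kernel of the arrow leaving $C^i$, and put
$Z^{\ell+1}=M$. Each $\HHH(C^i)$ has Krull dimension at most $s$. By
\eqref{eq:les} and induction from $Z^0=0$, so does $\HHH(M)$.

Choose $F$ of rank $s$ and $u\in S$ as in the preceding proof, so that
\eqref{eq:u} holds for $0\le i\le\ell$. If $w\in S$ annihilates
$\HHH(M)$, then \eqref{eq:u} shows that $uw$ acts nilpotently on every
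$\HHH(Z^i)$, hence on every $\HHH(C^i)$, and hence on $\HHH^*(F,k)$.
The image of $S$ in $\HHH^*(F,k)$ is a polynomial ring over $k$ in $s$
variables, in which $u$ is nonzero, so $w$ restricts to zero. This
polynomial ring is therefore a quotient of
$S/\operatorname{Ann}_S\HHH(M)$, and the Krull dimension of $\HHH(M)$
is at least $s$.
\end{proof}

\begin{rk}
As observed in \cite{BC}, the hypothesis on $\cH$ in
Theorem~\ref{thm:main} cannot be weakened. If $E$ has index $p$ in $F$
and $t\in F\setminus E$, there is an exact sequence
\[
0\longrightarrow kG/F\longrightarrow kG/E\xrightarrow{\ t-1\ }kG/E
\longrightarrow kG/F\longrightarrow0,
\]
and it does not split because $kG/E$ is indecomposable. The step of our
proof that fails is Lemma~\ref{lem:extend}(2). For instance, if
$F=G$ has order two and $E=1$, then the kernel of restriction
$k[x]\to k$ is the ideal $(x)$, and division by $x$ does not extend
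from $(x)$ to $k[x]$.
\end{rk}

\end{document}
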